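\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sS}{\mathcal S}
\newcommand{\sX}{\mathcal X}
\newcommand{\sY}{\mathcal Y}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}

\title[K3 surfaces with isomorphic reductions]{Non-isomorphic K3 surfaces with isomorphic reductions at almost all primes}
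\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct arbitrarily many K3 surfaces over a number field that are pairwise non-isomorphic over $\C$ but have isomorphic geometric reductions at almost all primes. Hence the reductions of a smooth projective variety determine neither its isomorphism class nor its birational class over $\C$. We also show that infinitely many complex rational surfaces can share the same reduction at every prime.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\C$ be a number field and $X$ a smooth projective variety over $K$. For some integer $N$, it extends to a smooth projective scheme over $\sO_K[1/N]$. The geometric fibre of this scheme at a prime $\fp$ is denoted by $X_{\bar\fp}$ and called the \emph{geometric reduction} of $X$ at $\fp$. A different model changes only finitely many of these fibres. We say that $X$ and $Y$ \emph{have the same reductions} if $X_{\bar\fp}\simeq Y_{\bar\fp}$ for all but finitely many $\fp$.

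\medskip

This paper answers the following local--global question: \emph{``If two smooth projective varieties over a number field have the same reductions, are they isomorphic, or at least birational, over $\C$\,?''}

The answer is positive if the isomorphisms respect fixed polarizations, because polarized isomorphisms form a scheme of finite type. This covers varieties with ample or anti-ample canonical class and, with the $j$-invariant, all curves. For abelian varieties there are positive results up to isogeny (\cite{Fa83}, see also \cite{KL20}). The closest negative results that we know are of two kinds. The locally isomorphic varieties of \cite{Ma93} and the abelian varieties of \cite{Be25} are twists of each other, so they become isomorphic over $\C$. The elliptic curves of \cite[Section 12]{Za07} have isomorphic Tate modules and are not isomorphic over $\C$, but their reductions tell them apart. To our knowledge the question has been open in every dimension at least two. We show that the answer is negative already for K3 surfaces.

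\begin{theorem}\label{Main}
For every integer $r\ge 2$, there are a number field $K\subset\C$ and K3 surfaces $X_1,\dots,X_r$ over $K$ such that:
\begin{enumerate}
\item $X_1,\dots,X_r$ have the same reductions; and
\item $X_{1,\C},\dots,X_{r,\C}$ are pairwise non-isomorphic, hence pairwise non-birational.
\end{enumerate}
\end{theorem}

The surfaces $X_i$ are moduli spaces of sheaves on one K3 surface $S$ of Picard number two. It is known that such a surface can have many Fourier--Mukai partners (\cite{HLOY04}, \cite{St04}). Our main observation is that a large set of these partners collapses to a single surface as soon as \emph{any} third divisor class appears (Lemma \ref{collapse}). We then choose $S$ with real multiplication by $\Q(\sqrt2,\sqrt3)$. By a phenomenon found by Charles \cite{Ch14}, this forces new divisor classes at almost every prime. Such a jump is necessary: a K3 surface whose Picard number is preserved at infinitely many primes is determined by its reductions (Proposition \ref{positive}).

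\medskip

One may still hope that the reductions leave only finitely many possibilities over $\C$. This also fails, even for surfaces with good reduction everywhere.

\begin{theorem}\label{Infinite}
There are an integer $N\ge2$ and smooth projective $\Z$-schemes $\sX_i$ $(i\ge1)$, each obtained from $\P^2_\Z$ by ten successive blow ups along sections, such that:
\begin{enumerate}
\item $\sX_i\otimes\Z/m\simeq\sX_j\otimes\Z/m$ for all $i,j$, whenever the positive integer $m$ is a prime number or is coprime to $N$; and
\item the complex rational surfaces $\sX_{i,\C}$ are pairwise non-isomorphic.
\end{enumerate}
\end{theorem}

In higher dimension, there are non-birational examples over $\Q$ that agree modulo prime powers. The same construction works over function fields.

\begin{theorem}\label{Families}
\begin{enumerate}
\item There are an integer $N$ and smooth projective $\Z[1/N]$-schemes $\sX$, $\sY$ with geometrically connected fibres such that $\sX\otimes\Z/m\simeq\sY\otimes\Z/m$ for every positive integer $m$ coprime to $N$, while $\sX_\C$ and $\sY_\C$ are not birational.
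\item For every prime $p$, there are a smooth connected curve $B$ over $\overline\F_p$ and two smooth projective families of varieties over $B$ whose fibres are isomorphic over every closed point, while their geometric generic fibres are not birational.
\end{enumerate}
\end{theorem}

Bogomolov, B\"ohning and Graf von Bothmer \cite{BBB16} proved that two families with birational closed fibres become birational after a finite base change, when the algebraically closed ground field has infinite transcendence degree over its prime field. Theorem \ref{Families}(2) shows that this hypothesis on the field cannot be dropped.

\medskip

We do not know whether the analogue of Theorem \ref{Families}(2) holds over $\overline\Q$. Nor do we know whether the surfaces of Theorem \ref{Main} can be found over $\Q$, or with Picard number one.

\medskip

Section \ref{sect2} collects what we need on moduli of sheaves and quadratic forms. Theorems \ref{Main}, \ref{Infinite} and \ref{Families} are proved in Sections \ref{sect3}, \ref{sect4} and \ref{sect5}. The last two sections can be read independently of the others.

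\section{Preliminaries}\label{sect2}

In this section and the next, $n>23$ is a prime number and $k$, $l$ denote integers in $\{1,\dots,n-1\}$. For a non-degenerate lattice $L$, we write $A_L:=L^*/L$ for its discriminant group. The hyperbolic plane is $U$, and $E_8$ is negative definite. We set
$$\Pi:=\Z e\oplus\Z f,\qquad (e,e)=(f,f)=0,\qquad (e,f)=n .$$
An isometry of $\Pi$ permutes the primitive isotropic vectors $\pm e$, $\pm f$. So ${\rm O}(\Pi)$ has order four.

Let $R$ be a ring in which $n!$ is invertible. A \emph{marked K3 surface over $R$} is a smooth projective family of K3 surfaces $\sS\to\Spec R$ with two line bundles, also called $e$ and $f$, such that on every geometric fibre they have the above intersection numbers and $h:=e+f$ is ample.

For a complex K3 surface $S$, the Mukai lattice $\widetilde H(S):=\Z\oplus H^2(S,\Z)\oplus\Z$ is the unimodular lattice with pairing
$$\big((r,c,s),(r',c',s')\big):=(c,c')-rs'-r's .$$
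It carries the weight two Hodge structure whose $(2,0)$-part is $H^{2,0}(S)$. The vectors $v_0:=(1,0,0)$ and $w_0:=(0,0,-1)$ span a copy of $U$. We put $\widetilde\Pi:=\Z v_0\oplus\Z w_0\oplus\Pi$ and consider the primitive isotropic vectors
$$v_k:=(k,e,0)\in\widetilde\Pi .$$

\begin{lemma}\label{moduli}
Let $R$ be a field, a finitely generated ring or a complete discrete valuation ring, and let $\sS$ be a marked K3 surface over $R$.
\begin{enumerate}
\item The moduli space $M_k(\sS)$ of $h$-stable sheaves with Mukai vector $v_k$ is smooth and projective over $R$. Its formation commutes with base change.
\item If $R=\C$ and $\sS=S$, then $M_k(S)$ is a K3 surface and there is a Hodge isometry $H^2(M_k(S),\Z)\simeq v_k^\perp/\Z v_k$, where $v_k^\perp\subset\widetilde H(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The rank $k$ and the degree $(e,h)=n$ are coprime. So on every geometric fibre, a semistable sheaf with these invariants is stable. By \cite[Theorem 4.1]{La04}, the stable sheaves with the Hilbert polynomial given by $v_k$ have a projective moduli space compatible with base change. The Picard scheme of $\sS$ is separated and unramified over $R$. Hence the locus $M_k(\sS)$ where the determinant is $e$ is open and closed in this space.

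For a stable sheaf $\mathcal F$ on a K3 surface, the trace ${\rm Ext}^2(\mathcal F,\mathcal F)\to H^2(\sO)$ is bijective. It sends the obstruction to deforming $\mathcal F$ to the obstruction to deforming $\det\mathcal F$, which vanishes here. Thus $M_k(\sS)$ is smooth over $R$ (\cite{Mu84}, see also \cite[Section 3]{LO15}). Assertion (2), including non-emptiness, is due to Mukai \cite{Mu87}; see also \cite[Chapter 10]{Hu16}.
\end{proof}

The group $A_{\widetilde\Pi}=A_\Pi\simeq(\Z/n)^2$ is generated by $e/n$ and $f/n$. Choose integers $k',n'$ with $kk'+nn'=1$, and define an automorphism $\delta_k$ of $A_\Pi$ by
$$\delta_k(e/n)=k'e/n,\qquad \delta_k(f/n)=kf/n .$$
Note that $\delta_k$ determines $k$.

\begin{lemma}\label{gk}
There is an isometry $g_k$ of $\widetilde\Pi$ which sends $v_0$ to $v_k$ and induces $\delta_k$ on $A_\Pi$.
\end{lemma}

\begin{proof}
Set
$$g_k(v_0)=(k,e,0),\qquad g_k(w_0)=(0,n'f,-k'),$$
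$$g_k(e)=(-nn',k'e,0),\qquad g_k(f)=(0,kf,n).$$
These four vectors are isotropic, and the first two are orthogonal to the last two. The first two have product $nn'+kk'=1$ and the last two have product $n(kk'+nn')=n$. So $g_k$ preserves the pairing. It therefore has determinant $\pm1$ and is bijective. The action on $A_\Pi$ is read from the second line.
\end{proof}

The last lemma of this section will produce the real multiplication. We write $[a_1,\dots,a_d]$ for a diagonal symmetric bilinear form, and we put
$$F:=\Q(\sqrt2,\sqrt3)\subset\R,\qquad a:=\sqrt3+\sqrt6-1>0 .$$

\begin{lemma}\label{trace}
The $\Q$-vector space $F^5$ with the form
$$(x,y):=\Tr_{F/\Q}(ax_1y_1+ax_2y_2-x_3y_3-x_4y_4-x_5y_5)$$
is isometric to $(U^{\oplus2}\oplus E_8^{\oplus2})\otimes\Q$.
\end{lemma}

\begin{proof}
Over $\Q$ we have $[2,2]\simeq[1,1]$ and $[3,6]\simeq[1,2]$, since in each case both forms represent $1$ and have the same determinant modulo squares. In the basis $1,\sqrt2,\sqrt3,\sqrt6$, we therefore get
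$$\Tr_{F/\Q}[1]=[4,8,12,24]\simeq[1,2,3,6]\simeq[1,1,1,1].$$

For a quadratic extension generated by $\sqrt d$ and an element $c=s+t\sqrt d$ with $s\neq0$, a computation in the basis $1,\sqrt d$ gives
$$\Tr[c]\simeq[\,2s,\ 2sd(s^2-dt^2)\,].$$
Apply this to $a=-1+(1+\sqrt2)\sqrt3$. We obtain $\Tr_{F/\Q(\sqrt2)}[a]\simeq[-2,\,48+36\sqrt2]$. Apply it again to both entries. Since $2(48^2-2\cdot36^2)=-24^2$, the result is
$$\Tr_{F/\Q}[a]\simeq[-1,-2]\oplus U_\Q .$$
Hence the given form is isometric to $U_\Q^{\oplus2}\oplus[-1]^{\oplus16}$. Finally $E_8\otimes\Q\simeq[-1]^{\oplus8}$, by the usual description of $E_8$ in coordinates.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{sect3}

We keep the notation of Section \ref{sect2}, and denote by $\rho$ the Picard number over an algebraically closed field. We first compare the surfaces $M_k(S)$ when $\rho(S)=2$. The argument is the counting method of \cite{HLOY04}.

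\begin{lemma}\label{distinct}
Let $S$ be a marked K3 surface over $\C$ with $\NS(S)=\Pi$. For each $k$, there are at most $264$ values of $l$ such that $M_l(S)\simeq M_k(S)$.
\end{lemma}

\begin{proof}
Let $T$ be the transcendental lattice of $S$. Its Hodge isometries form a finite cyclic group whose order $m$ satisfies $\varphi(m)\le{\rm rank}\,T=20$ (see \cite[Chapters 3 and 15]{Hu16}). So $m\le66$. The sublattices $\widetilde\Pi$ and $T$ are orthogonal complements of each other in the unimodular lattice $\widetilde H(S)$. Thus the action of a Hodge isometry of $\widetilde H(S)$ on $A_\Pi\simeq A_T$ is determined by its restriction to $T$. These actions form a set $\Sigma$ with at most $66$ elements.

Put $w_k:=g_k(w_0)$. Then $v_k,w_k$ span a copy of $U$, and by Lemma \ref{moduli}(2) its orthogonal complement in $\widetilde H(S)$ is Hodge isometric to $H^2(M_k(S),\Z)$. An isomorphism $M_k(S)\simeq M_l(S)$ therefore yields a Hodge isometry $\Phi$ of $\widetilde H(S)$ with $\Phi(v_k)=v_l$ and $\Phi(w_k)=w_l$. The isometry $g_l^{-1}\circ\Phi\circ g_k$ of $\widetilde\Pi$ fixes $v_0$ and $w_0$, so it is given by some $u\in{\rm O}(\Pi)$. On $A_\Pi$ we obtain
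$$\delta_l=\sigma\circ\delta_k\circ u^{-1}\qquad\text{for some }\sigma\in\Sigma .$$
This leaves at most $66\cdot4=264$ possibilities for $\delta_l$, and hence for $l$.
\end{proof}

One more divisor class changes the picture, whatever its degree may be.

\begin{lemma}\label{collapse}
Let $S$ be a marked K3 surface over $\C$ with $\rho(S)\ge3$. If $k$ is a square modulo $n$, then $M_k(S)\simeq S$.
\end{lemma}

\begin{proof}
Choose a non-zero class $z\in\NS(S)$ orthogonal to $e$ and $f$. By the Hodge index theorem, $(z,z)=-2d$ with $d>0$. Put $L:=\Pi\oplus\Z z$, so that $A_L$ is generated by $e/n$, $f/n$ and $z/2d$. By the Chinese remainder theorem, there is an integer $\alpha$ coprime to $dn$ with $\alpha^2\equiv k\pmod n$. Choose integers $\beta,b$ with $\alpha\beta-bdn=1$, and define $u:L\to L$ by
\begin{align*}
u(e)&=\alpha^2e+dn\,f+\alpha n\,z,\\
u(f)&=b^2dn\,e+\beta^2f+b\beta n\,z,\\
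u(z)&=2\alpha bd\,e+2\beta d\,f+(\alpha\beta+bdn)\,z .
\end{align*}
The vectors $u(e)$ and $u(f)$ are isotropic and orthogonal to $u(z)$. Moreover
$$(u(e),u(f))=n(\alpha\beta-bdn)^2=n,\qquad (u(z),u(z))=-2d(\alpha\beta-bdn)^2=-2d .$$
So $u$ is an isometry of $L$. On $A_L$, it multiplies $e/n$ by $\alpha^2\equiv k$ and $f/n$ by $\beta^2\equiv k'$. It fixes $z/2d$, because $\alpha\beta+bdn=1+2bdn$.

Consider $\widetilde L:=\widetilde\Pi\oplus\Z z\subset\widetilde H(S)$. Extend $u$ to $\widetilde L$ by fixing $v_0,w_0$, and extend $g_k$ by fixing $z$. By Lemma \ref{gk}, the isometry $\Phi:=g_k\circ u$ sends $v_0$ to $v_k$ and acts trivially on $A_{\widetilde L}$.

Extend $\Phi$ to $\widetilde H(S)\otimes\Q$ by the identity on $\widetilde L^\perp$. If $x\in\widetilde H(S)$, then its orthogonal projection $x'$ to $\widetilde L\otimes\Q$ lies in $\widetilde L^*$, and
$$\Phi(x)-x=\Phi(x')-x'\in\widetilde L .$$
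Hence $\Phi$ is an isometry of $\widetilde H(S)$. It is a Hodge isometry, as it fixes $H^{2,0}(S)$. It induces a Hodge isometry
$$H^2(S,\Z)\simeq v_0^\perp/\Z v_0\simeq v_k^\perp/\Z v_k\simeq H^2(M_k(S),\Z),$$
and the global Torelli theorem gives $S\simeq M_k(S)$.
\end{proof}

We transfer this to positive characteristic by the lifting method of Lieblich and Olsson \cite{LO15}.

\begin{lemma}\label{collapsep}
Let $p>n$ and let $S$ be a marked K3 surface over $\overline\F_p$ with $\rho(S)\ge3$. If $k$ is a square modulo $n$, then $M_k(S)\simeq S$.
\end{lemma}

\begin{proof}
By \cite[Proposition A.1]{LO15}, a K3 surface lifts to characteristic zero together with any saturated subgroup of its Picard group that has rank at most $10$ and contains an ample class. Apply this to a saturated subgroup of rank three containing $e$ and $f$. We get a complete discrete valuation ring $R$ of characteristic zero with residue field $\overline\F_p$, and a marked K3 surface $\sS$ over $R$ with special fibre $S$. Its geometric generic fibre has Picard number at least three.

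The algebraic closure of the fraction field of $R$ is abstractly isomorphic to $\C$. By Lemma \ref{collapse}, after a finite extension of $R$, the smooth projective $R$-schemes $\sS$ and $M_k(\sS)$ have isomorphic generic fibres. In particular, $M_k(S)$ is a connected surface with trivial canonical class. Since $S$ is not ruled, the two special fibres are birational by \cite[Theorem 1]{MM64}. Both are minimal of Kodaira dimension zero, so they are isomorphic.
\end{proof}

Theorem \ref{Main} now reduces to the following existence statement.

\begin{theorem}\label{Jump}
For every prime $n>23$, there are a number field $K\subset\C$, a multiple $N$ of $n!$ and a marked K3 surface $\sS$ over $\sO_K[1/N]$ such that
$$\NS(\sS_\C)=\Pi\qquad\text{and}\qquad\rho(\sS_{\bar\fp})\ge6\ \text{ for every prime }\fp\nmid N .$$
\end{theorem}

\begin{proof}[Proof that Theorem \ref{Jump} implies Theorem \ref{Main}]
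Take a prime $n>528r$ and let $\sS$ be as in Theorem \ref{Jump}. There are $(n-1)/2\ge264r$ values of $k$ that are squares modulo $n$. By Lemma \ref{distinct}, we can choose $k_1,\dots,k_r$ among them so that the K3 surfaces $M_{k_i}(\sS_\C)$ are pairwise non-isomorphic. Let $X_i$ be the generic fibre of $M_{k_i}(\sS)$. For every $\fp\nmid N$, Lemmas \ref{moduli}(1) and \ref{collapsep} give
$$(X_i)_{\bar\fp}=M_{k_i}(\sS_{\bar\fp})\simeq\sS_{\bar\fp}.$$
The right hand side does not depend on $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Jump}]
We first construct a complex K3 surface with real multiplication by $F$, as in \cite{vG08}. Let $e_1,f_1$ and $e_2,f_2$ be the standard bases of the first two copies of $U$ in the K3 lattice $\Lambda=U^{\oplus3}\oplus E_8^{\oplus2}$. The formulas $e=e_1$ and $f=nf_1+e_2$ embed $\Pi$ primitively in $\Lambda$. Let $T:=\Pi^\perp$. Since $\Pi_\Q\simeq U_\Q$, Witt's cancellation theorem lets us identify $T_\Q$ with the quadratic space $F^5$ of Lemma \ref{trace}. So $F$ acts on $T_\Q$ by self-adjoint operators.

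The space $T_\R$ is the orthogonal sum of four eigenspaces, one for each embedding of $F$. Let $V$ be the eigenspace of the given inclusion $F\subset\R$. It has signature $(2,3)$, and the orthogonal projection $T_\Q\to V$ is injective. The set
$$\{[\omega]\in\P(V_\C)\ |\ (\omega,\omega)=0,\ (\omega,\bar\omega)>0\}$$
is a non-empty open subset of a smooth quadric threefold. By Baire's theorem, it contains a point $[\omega]$ orthogonal to no non-zero vector of $T$. The surjectivity of the period map gives a K3 surface $S_0$ with period $[\omega]$, and $\NS(S_0)=\Pi$. As $\Pi$ has no vector of square $-2$, the class $e+f$ is ample, after changing the signs of $e$ and $f$ if necessary. The field $F$ acts on $T_\Q$ by endomorphisms of the Hodge structure.

Next we spread out $S_0$. The motive of a K3 surface is of abelian type \cite[Th\'eor\`eme 7.1]{An96}. So the elements of $F$ are absolute Hodge classes in $\End H^2(S_0)$, and their $\ell$-adic realizations are fixed by an open subgroup of the Galois group of a field of definition \cite[Proposition 2.9 and Theorem 2.11]{De82}. Take $\ell=23$, which splits completely in $F$. We find a finitely generated normal ring $A\subset\C$ containing $1/n!$ and a marked K3 surface $\sS_A$ over $A$ with $\sS_A\otimes\C=S_0$, such that the action of $\pi_1(\Spec A)$ on
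$$H^2(S_0,\Q_\ell(1))=\Pi_{\Q_\ell}\oplus T_{\Q_\ell}$$
is trivial on the first summand and commutes with $F$ on the second.

We now use the argument of \cite{Ch14}. Since $F\otimes\Q_\ell\simeq\Q_\ell^4$, the space $T_{\Q_\ell}$ is an orthogonal sum of four non-degenerate subspaces of dimension five, each stable under $\pi_1(\Spec A)$. An isometry of a non-degenerate quadratic space of odd dimension has $1$ or $-1$ as an eigenvalue. So at any closed point of $\Spec A$, the square of Frobenius fixes a subspace of dimension at least $2+4$. By the Tate conjecture for K3 surfaces in odd characteristic \cite{Ma15}, every geometric closed fibre of $\sS_A$ has Picard number at least six.

It remains to pass to a number field. In a smooth proper family over an irreducible variety over $\overline\Q$, some closed fibre has the same Picard number as the geometric generic fibre (\cite[Th\'eor\`eme 5.2]{An96}, \cite[Theorem 1.1]{MP12}). Apply this to the component of $\Spec(A\otimes\overline\Q)$ containing the complex point $A\subset\C$. We obtain a homomorphism $A\to\overline\Q$ whose fibre has Picard number two. Its image lies in $\sO_K[1/N]$ for some number field $K$ and some multiple $N$ of $n!$. Let $\sS$ be the induced marked K3 surface over $\sO_K[1/N]$.

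The sublattice $\Pi$ is primitive in $H^2(S_0,\Z)$, and therefore in $H^2(\sS_\C,\Z)$ by parallel transport. Hence $\NS(\sS_\C)=\Pi$. Each $\sS_{\bar\fp}$ is a geometric closed fibre of $\sS_A$, so $\rho(\sS_{\bar\fp})\ge6$.
\end{proof}

We end the section by showing that the Picard number must jump at almost all primes in any such example. By \cite[Theorem 1]{Ch14}, the hypothesis below holds unless the field of Hodge endomorphisms of the rational transcendental lattice is totally real and this lattice has odd dimension over it.

\begin{proposition}\label{positive}
Let $X$ be a K3 surface over a number field $K\subset\C$ such that $\rho(X_{\bar\fp})=\rho(X_\C)$ for infinitely many $\fp$. If a smooth projective variety $Y$ over $K$ has the same reductions as $X$, then $X_\C\simeq Y_\C$.
\end{proposition}

\begin{proof}
Fix an ample line bundle $H$ on the surface $Y$. By \cite{St85}, the ample classes on $X_{\overline K}$ of square $(H,H)$ form finitely many orbits under $\Aut(X_{\overline K})$. After enlarging $K$, we may choose representatives $L_1,\dots,L_s$ defined over $K$. We discard the finitely many primes at which $H$ or some $L_i$ does not have ample reduction.

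Let $\fp$ be a prime of large residue characteristic $p$ at which the Picard number does not jump. The cokernel of $\NS(X_{\overline K})\to\NS(X_{\bar\fp})$ is a finite $p$-group \cite[Proposition 3.6]{MP12}. Its order divides the discriminant of $\NS(X_{\overline K})$, so it is trivial. Thus an isomorphism $X_{\bar\fp}\simeq Y_{\bar\fp}$ identifies $H$ with the reduction of a line bundle $L$ on $X_{\overline K}$. This $L$ is ample because its reduction is. So $(X_{\overline K},L)\simeq(X_{\overline K},L_i)$ for some $i$. By \cite[Theorem 2]{MM64}, this polarized isomorphism specializes, and we get
$$(Y_{\bar\fp},H)\simeq(X_{\bar\fp},L_i).$$
Some index $i$ occurs for infinitely many $\fp$. The scheme of polarized isomorphisms between models of $(Y,H)$ and $(X,L_i)$ is of finite type over $\sO_K$ and has infinitely many non-empty fibres. Hence its generic fibre is non-empty.
\end{proof}

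\section{Proof of Theorem \ref{Infinite}}\label{sect4}

We blow up a point of a rational curve on which automorphisms of the surface act by affine maps. This technique was used in \cite{Le18}, \cite{DO19} and \cite{DOY23} to study automorphism groups and real forms. The resulting surfaces are distinguished by the classical restriction map to an anticanonical curve (see \cite{Ha85}).

Let $D\subset\P^2_\Q$ be the cubic $yz^2=x^3$, with its cusp at $[0:1:0]$. Its smooth points are $P(t):=[t:t^3:1]$. The point $P(0)$ is a flex, and $\sum b_iP(t_i)\mapsto\sum b_it_i$ identifies $\Pic^0(D)$ with the additive group. We keep the letter $D$ for the proper transforms of this curve.

\begin{proof}[Proof of Theorem \ref{Infinite}]
Let $\sY$ be obtained from $\P^2_\Z$ by successively blowing up the sections that extend the nine rational points $P(t)$, $t=-4,\dots,4$. It is smooth and projective over $\Z$, and $\sY\to\P^2_\Z$ is an isomorphism near the line $z=0$. Put $Y:=\sY_\Q$ and let $E_t\subset Y$ be the exceptional curve over $P(t)$.

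We have $D\in|-K_Y|$, and $\sO_D(D)$ is trivial because the nine parameters add up to zero. As $H^1(Y,\sO_Y)=0$, the system $|D|$ is a pencil without base points. It defines a relatively minimal elliptic fibration with fibre $D$ and sections $E_t$. Let $\tau\in\Aut(Y)$ be the fibrewise translation taking $E_0$ to $E_1$. On the smooth locus of $D$, it acts by
\begin{equation}\label{tau}
\tau(P(t))=P(t+1).
\end{equation}
Choose $N\ge2$ such that $\tau$ extends to an automorphism of $\sY\otimes\Z[1/N]$ and $P$ extends to a morphism $\mathbb A^1_{\Z[1/N]}\to\sY$. Then \eqref{tau} holds over $\Z[1/N]$.

For $i\ge1$, let $s_i$ be the section of $\sY$ over $\Z$ extending the rational point
$$P(N^{-i})=[N^{2i}:1:N^{3i}],$$
and let $\sX_i$ be the blow up of $\sY$ along $s_i$. This scheme is smooth and projective over $\Z$, and the blow up commutes with base change.

\smallskip

(1) If $m$ is a prime dividing $N$, then all the $s_i$ reduce to the same point $[0:1:0]$ modulo $m$, and the assertion is clear. If $m$ is coprime to $N$, choose an integer $c\equiv N^{-j}-N^{-i}\pmod m$. By \eqref{tau}, the automorphism $\tau^c$ of $\sY\otimes\Z/m$ takes $s_i$ to $s_j$. It lifts to an isomorphism of the blow ups.

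\smallskip

(2) Put $X:=\sX_{i,\C}$. The curve $D\subset X$ is irreducible with $(D,D)=-1$, so it is the only member of $|-K_X|$. Therefore the lattice $K_X^\perp\subset\Pic(X)$, together with the kernel of the restriction map
$$\phi:K_X^\perp\to\Pic^0(D)=\C,$$
depends only on the isomorphism class of $X$.

Let $H$ be the class of a line and $E$ the last exceptional curve. A class $\xi=cH+\sum_tb_tE_t+bE$ lies in $K_X^\perp$ if and only if $b=-3c-\sum_tb_t$. In that case $\phi(\xi)=\sum_ttb_t+N^{-i}b$. Now consider
$$w:=-3H+\sum_{t=-4}^{4}(1-N^it)E_t\in K_X^\perp .$$
This vector is primitive, since the coefficient of $E_0$ is $1$. For every $\xi\in K_X^\perp$ we have $(w,\xi)=N^i\phi(\xi)$. So $w$ generates the orthogonal complement of $\ker\phi$ in $K_X^\perp$, and the number
$$(w,w)=-N^{2i}\sum_{t=-4}^4t^2=-60N^{2i}$$
is an invariant of $X$. It determines $i$.
\end{proof}

\section{Proof of Theorem \ref{Families}}\label{sect5}

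Let $G$ be the generalized quaternion group of order $32$. We use two results on cancellation of modules.

\begin{enumerate}
\item[(S)] There is a non-free $\Z[G]$-module $P$ such that $P\oplus\Z[G]\simeq\Z[G]^{\oplus2}$ (Swan \cite{Sw62}).
\item[(J)] Let $\mathcal R$ be a $\Z$-order in a semisimple $\Q$-algebra, no simple factor of which is a totally definite quaternion algebra. If an $\mathcal R$-module $M$ satisfies $M\oplus\mathcal R\simeq\mathcal R^{\oplus2}$, then $M\simeq\mathcal R$ (Jacobinski; see \cite[\S51]{CR87}).
\end{enumerate}

Let $E$ be an elliptic curve over a scheme $B$, and let $M$ be $P$ or $\Z[G]$. The functor $B'\mapsto M\otimes_\Z E(B')$ is represented by an abelian scheme $M\otimes E\simeq E^{32}$, on which $G$ acts by group automorphisms.

\begin{lemma}\label{CM}
If $\End_B(E)$ contains an order $R$ of an imaginary quadratic field, then $P\otimes E$ and $\Z[G]\otimes E$ are $G$-equivariantly isomorphic.
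\end{lemma}

\begin{proof}
The centre of each simple factor of $R[G]\otimes\Q$ contains $R\otimes\Q$, so it is not totally real. By (S) and (J), there is an isomorphism $P\otimes_\Z R\simeq R[G]$ of $R[G]$-modules. For every $B$-scheme $B'$, it gives
$$P\otimes_\Z E(B')=(P\otimes_\Z R)\otimes_RE(B')\simeq R[G]\otimes_RE(B')=\Z[G]\otimes_\Z E(B').$$
This isomorphism is $G$-equivariant and functorial in $B'$.
\end{proof}

Over any infinite field, there is a smooth projective geometrically connected curve $Z$ with a free action of $G$. This is the Godeaux--Serre construction \cite{Se58}. One lets $G$ act linearly on a projective space, freely outside codimension two, and takes the inverse image of a general complete intersection curve in the quotient. Since $G$ is not abelian, $Z$ has genus at least two. So does its \'etale quotient $C:=Z/G$. Whenever $E$ and $Z$ are given over the same base, we set
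$$X_M:=\big((M\otimes E)\times Z\big)/G .$$
This is a projective abelian scheme over $C$. The action is free, so the quotient commutes with base change.

\begin{lemma}\label{nonCM}
Over an algebraically closed field, if $\End(E)=\Z$, then $X_P$ and $X_{\Z[G]}$ are not birational.
\end{lemma}

\begin{proof}
Both varieties are smooth and projective and contain no rational curves. So a birational map between them is an isomorphism, say $\psi$. Every morphism from an abelian variety to $C$ is constant. Hence $\psi$ and $\psi^{-1}$ send fibres to fibres, and $\psi$ covers an automorphism $\beta$ of $C$. After composing with a translation, we get an isomorphism $X_P\simeq\beta^*X_{\Z[G]}$ of abelian schemes over $C$.

Let $C'\to C$ be a connected \'etale Galois cover dominating $Z$ and $\beta^*Z$. Its group $\Gamma$ acts on $P$ and on $\Z[G]$ through two surjections $\Gamma\to G$. Both abelian schemes become constant over $C'$, and homomorphisms between constant abelian schemes over $C'$ are constant. We thus obtain a $\Gamma$-equivariant isomorphism $P\otimes E\simeq\Z[G]\otimes E$. As $\End(E)=\Z$, it comes from a $\Gamma$-equivariant isomorphism $P\simeq\Z[G]$.

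It follows that $P$ has a $\Z$-basis of $32$ elements permuted transitively by $\Gamma$, and therefore by $G$. Then $P$ is free over $\Z[G]$, which contradicts (S).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Families}]
(1) Take $Z$ over $\Q$ and an elliptic curve $E$ over $\Q$ without complex multiplication. Choose $N$ so that $E$, $Z$ and the free action of $G$ extend over $\Z[1/N]$, with $E$ and $Z$ smooth and projective. Put $\sX:=X_P$ and $\sY:=X_{\Z[G]}$. They are not birational over $\C$ by Lemma \ref{nonCM}.

By the Chinese remainder theorem, it is enough to compare them over $\Z/p^j$ with $p\nmid N$. The Frobenius endomorphism $\pi$ of $E\otimes\F_p$ has degree $p$, so it generates an imaginary quadratic field. By Drinfeld's rigidity lemma \cite[Lemma 1.1.3]{Ka81}, the reduction map
$$\End(E\otimes\Z/p^j)\to\End(E\otimes\F_p)$$
is injective, and its image contains $p^\nu\pi$ for large $\nu$. Lemma \ref{CM} applies with $R=\Z[p^\nu\pi]$ and gives $\sX\otimes\Z/p^j\simeq\sY\otimes\Z/p^j$.

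\smallskip

(2) Take $Z$ over $\overline\F_p$, and let $E$ be an elliptic curve with non-constant $j$-invariant over a smooth connected affine curve $B$ over $\overline\F_p$. Consider the families $X_P$ and $X_{\Z[G]}$ over $B$. The endomorphism ring of every elliptic curve over $\overline\F_p$ contains an imaginary quadratic order. So the fibres over each closed point are isomorphic by Lemma \ref{CM}. The geometric generic fibre of $E$ has transcendental $j$-invariant, hence endomorphism ring $\Z$ by Deuring's theorem. Lemma \ref{nonCM} shows that the geometric generic fibres of the two families are not birational.
\end{proof}

\end{document}
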